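\documentclass[12pt,fleqn]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Painlev\'{e} III asymptotics of singularly perturbed Laguerre\\
Hankel determinants by a comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short real-variable proof of the theorem of Xu, Dai and Zhao on the
large-$n$ behavior of the Hankel determinants of the weight
$x^\alpha e^{-x-t/x}$, $\alpha>0$, $t>0$. The Painlev\'{e} III equation for the
recurrence coefficients obeys a comparison principle that needs no boundary
conditions. Explicit barriers then yield the limiting transcendent, its behavior
at $0$ and $\infty$, and an error bound valid for all $n$ and $t$. For
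$t\in(0,d]$, the relative error in the exponent improves from $O(n^{-1/3})$ to
$O(n^{-2/3})$.
\end{abstract}

\section{Introduction and statement of results}

Fix $\alpha>0$. For $t\ge 0$, consider the weight
\begin{equation}\label{weight}
  w(x)=w(x;t)=x^\alpha e^{-x-t/x},\qquad x\in(0,\infty),
\end{equation}
and its Hankel determinants
\begin{equation}\label{hankel}
  D_n[w;t]:=\det\left(\int_0^\infty x^{j+k}w(x;t)\,dx\right)_{j,k=0}^{n-1}.
\end{equation}
At $t=0$, the norms of the Laguerre polynomials \cite[\S5.1]{Szego} give
\begin{equation}\label{D0}
  D_n[w;0]=\frac1{n!}\prod_{j=1}^n j!\,\Gamma(j+\alpha).
\end{equation}
The ratio $D_n[w;t]/D_n[w;0]$ is the Laplace transform of the sum of the
reciprocal eigenvalues in the Laguerre unitary ensemble. It occurs in replica
field theory \cite{OK} and in the study of the Wigner time delay \cite{MS}. For
fixed $n$ it is governed by Painlev\'{e} III; see Osipov and Kanzieper
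\cite{OK}, Chen and Its \cite{ci}, and Dai, Forrester and Xu \cite{DFX}.

The large-$n$ behavior, uniformly for $t\in(0,d]$, was found by Xu, Dai and Zhao
\cite[Theorem 1]{XDZ}. Their proof rests on the Deift--Zhou analysis in
\cite{XDZ0}. That analysis requires a new model Riemann--Hilbert (RH) problem,
its solvability, and two further asymptotic analyses of the model problem, for
small and for large values of its parameter. RH methods have since been applied
to poles of higher order \cite{ACM} and to the Jacobi analogue of \eqref{weight};
see \cite{ABKSW} and the references there.

There are also approaches that avoid RH problems. Chen and Chen \cite{CC} passed
formally to the limit in the equations of \cite{ci}, with $(2n+1+\alpha)t$ fixed.
Assiotis, Bedert, Gunes and Soor \cite{ABGS} proved a Painlev\'{e} III
representation of the limit for fixed $nt$, which is a Laplace transform for the
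Bessel point process. Min and Wu \cite{MW} computed expansions for fixed $t$ by
the Coulomb fluid method, assuming the form of the expansion. We know of no
earlier proof of the uniform result that avoids RH analysis.

In this paper we prove that result by calculus alone. The point is that the
equation of Chen and Its, written for the logarithm of the unknown, has a
nonlinearity that is increasing and superlinear in the relevant range. A
subsolution therefore lies below a supersolution on the whole half-line,
whatever they do at its ends.

\subsection{Statement of results}

The result of \cite{XDZ} is expressed through a solution of
\begin{equation}\label{r-eqn}
  2s^2r'r'''-s^2{r''}^2+2sr'r''-4s{r'}^3+\left(2r-\frac14\right){r'}^2+1=0
\end{equation}
such that
\begin{equation}\label{r-bc}
  r(0)=\frac{1-4\alpha^2}{8},\qquad
  r(s)=\frac32s^{2/3}-\alpha s^{1/3}+O(1)\quad\text{as } s\to+\infty.
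\end{equation}
We construct this solution from the second-order equation
\begin{equation}\label{u-eqn}
  \theta^2\ln u=u(u-\alpha)-\frac su,\qquad \theta:=s\frac{d}{ds}.
\end{equation}

\begin{thm}\label{thm1}
Let $\alpha>0$.

{\rm(i)} Equation \eqref{u-eqn} has exactly one solution $u\in C^2(0,\infty)$
with $u\ge\alpha$. The function
\begin{equation}\label{r-def}
  r(s):=\frac{1-4\alpha^2}{8}+\int_0^s\frac{d\sigma}{u(\sigma)}
\end{equation}
is analytic for $s\in(0,\infty)$ and satisfies \eqref{r-eqn} and \eqref{r-bc}.

{\rm(ii)} For all $n\ge1$ and $t>0$,
\begin{equation}\label{main}
  D_n[w;t]=D_n[w;0]\exp\left\{\bigl[1+\rho_n(t)\bigr]
  \int_0^t\frac{1-4\alpha^2-8r(2n\xi)}{16\xi}\,d\xi\right\},
\end{equation}
where
\begin{equation}\label{rho}
  |\rho_n(t)|\le\left(4+\frac3\alpha\right)\frac{1+\alpha+(2nt)^{1/3}}{n}.
\end{equation}
In particular, $\rho_n(t)=O(n^{-2/3})$ uniformly for $t\in(0,d]$, $d>0$ fixed,
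and $\rho_n(t)=O(1/n)$ if $2nt=O(1)$.
\end{thm}

\begin{rmk}
Theorem \ref{thm1} contains \cite[Theorem 1]{XDZ}, where the two error terms are
$O(n^{-1/3})$ and $O(1/n)$. The limit of \eqref{main} with $2nt$ fixed determines
$r$, so our $r$ is the function defined in \cite{XDZ} by the model RH problem. We
do not use this identification. In terms of $y=sr'=s/u$, equation \eqref{u-eqn}
is the Painlev\'{e} III equation
\[
  y''=\frac{{y'}^2}{y}-\frac{y'}{s}+\frac{y^2}{s^2}+\frac\alpha s-\frac1y .
\]
\end{rmk}

Let $\pi_n(x)=x^n+\mathsf p_nx^{n-1}+\cdots$ be the monic orthogonal polynomials
for $w$, with squared norms $h_n=\gamma_n^{-2}$. We use the standard relations
\begin{equation}\label{rec}
  x\pi_n=\pi_{n+1}+\alpha_n\pi_n+\beta_n\pi_{n-1},\qquad
  \alpha_n=\mathsf p_n-\mathsf p_{n+1},\qquad \beta_n=\frac{h_n}{h_{n-1}},
\end{equation}
with $\mathsf p_0=\beta_0=\pi_{-1}=0$, and $D_n[w;t]=h_0\cdots h_{n-1}$. Put
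\begin{equation}
  H_n(t):=t\frac{d}{dt}\ln D_n[w;t].
\end{equation}
As a by-product we sharpen the formulas for $H_n$, $\alpha_n$ and $\gamma_n$ in
\cite[Theorem 3]{XDZ}. The formula for $\beta_n$ given there is not considered
here.

\begin{thm}\label{thm2}
Let $s=2nt$. As $n\to\infty$, uniformly for $t\in(0,d]$,
\begin{align}
  H_n(t)&=-\frac{r(s)-r(0)}{2}\bigl(1+O(n^{-2/3})\bigr),\label{H-asy}\\
  \alpha_n(t)&=2n+1+\alpha+\frac{sr'(s)}{2n}\bigl(1+O(1/n)\bigr),\label{alpha-asy}\\
  \gamma_n(t)&=\frac{1}{\sqrt{n!\,\Gamma(n+1+\alpha)}}
  \exp\left\{\frac{r(s)-r(0)}{4n}\bigl(1+O(1/n)\bigr)\right\}.\label{gamma-asy}
\end{align}
\end{thm}

Several ingredients are known, although we prove each of them below. The
finite-$n$ equation and the identities leading to it are due to Chen and Its
\cite{ci}. Our scaling, equation \eqref{u-eqn} and its first integral
\eqref{first-int} appear in equivalent forms in \cite{CC}; see also
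\cite{XDZ0,XDZ}. Comparison without boundary conditions goes back to Keller
\cite{Keller}, Osserman \cite{Osserman} and Brezis \cite{Brezis}. Sub- and
supersolutions were used by Guest and Lin \cite{GL} to construct global solutions
of the tt*-Toda equations, which include cases of Painlev\'{e} III. What we add
is the use of comparison between different degrees $n$ to take the large-$n$
limit.

Section \ref{sec-ode} derives the finite-$n$ equation. Section \ref{sec-comp}
contains the comparison principle and its consequences. Theorems \ref{thm1} and
\ref{thm2} are proved in Sections \ref{sec-thm1} and \ref{sec-thm2}.

\section{Differential equation for orthogonal polynomials}\label{sec-ode}

Let $t>0$ and write $\langle q\rangle=\int_0^\infty q(x)w(x)\,dx$. Define
\begin{equation}\label{ab}
  N_n:=2n+1+\alpha,\qquad
  a_n:=\frac{t\,\langle\pi_n^2/x\rangle}{h_n}>0,\qquad
  b_n:=\frac{t\,\langle\pi_n\pi_{n-1}/x\rangle}{h_{n-1}},
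\end{equation}
with $b_0=a_{-1}=0$. These are smooth functions of $t$. Since $s\,d/ds$ is
unchanged by rescaling, we also write $\theta$ for $t\,d/dt$. For
$\varepsilon\ge0$ and a positive function $f$ of $s\in(0,\infty)$, set
\begin{equation}\label{L}
  L_\varepsilon[f]:=\theta^2\ln f-f(f-\alpha)+\frac sf+\varepsilon\,\frac{s^2}{f^2}.
\end{equation}
Thus \eqref{u-eqn} reads $L_0[u]=0$.

\begin{lem}\label{lem-ci}
{\rm(Chen and Its \cite{ci}).}
For $n\ge0$, let $\varepsilon_n:=N_n^{-2}$ and define $u_n$ by
$u_n(N_nt):=t/a_n(t)$. Then
\begin{equation}\label{un-eqn}
  u_n>\alpha,\qquad L_{\varepsilon_n}[u_n]=0\qquad\text{on }(0,\infty).
\end{equation}
Moreover, for $n\ge1$,
\begin{equation}\label{H-sum}
  -\frac{H_n(t)}{t}=\sum_{k=0}^{n-1}\frac1{u_k(N_kt)}.
\end{equation}
\end{lem}

\begin{proof}
We follow \cite{ci}, with direct integrations in place of ladder operators. For a
polynomial $q$, integration by parts gives
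$\langle q'\rangle=\langle(1-\alpha/x-t/x^2)\,q\rangle$. Taking $q=\pi_n^2$, we
get $h_n(1-\alpha a_n/t)=t\langle\pi_n^2/x^2\rangle>0$, so $u_n>\alpha$. Taking
$q=x\pi_n^2$ and $q=x\pi_n\pi_{n-1}$, for which $\langle q'\rangle$ equals
$(2n+1)h_n$ and $-\mathsf p_nh_{n-1}$ respectively, we get
\begin{equation}\label{ibp}
  \alpha_n=N_n+a_n,\qquad \beta_n=b_n-\mathsf p_n.
\end{equation}
Differentiating $\langle\pi_n^2\rangle=h_n$ and
$\langle\pi_n\pi_{n-1}\rangle=0$ in $t$ gives
\begin{equation}\label{dt}
  \theta\ln h_n=-a_n,\qquad \theta\mathsf p_n=b_n.
\end{equation}
The first formula proves \eqref{H-sum}. With \eqref{rec} and \eqref{ibp}, the two
formulas imply
\begin{equation}\label{toda}
  \theta a_n=b_n-b_{n+1},\qquad
  \theta b_n-b_n=\theta\beta_n=\beta_n(a_{n-1}-a_n).
\end{equation}

It remains to eliminate the indices $n\pm1$. Multiply the recurrence in
\eqref{rec} by $t\pi_n/x$, and separately by $t(\pi_{n+1}-\beta_n\pi_{n-1})/x$.
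Integrating against $w$ and dividing by $h_n$, we find
\begin{equation}\label{two}
  \alpha_na_n=t-b_n-b_{n+1},\qquad
  \beta_{n+1}a_{n+1}-\beta_na_{n-1}=\alpha_n(b_n-b_{n+1}).
\end{equation}
It follows that
\begin{equation}\label{tele}
  \beta_na_na_{n-1}=b_n(b_n-t),\qquad
  \beta_n(a_n+a_{n-1})=nt-(N_n-1)b_n.
\end{equation}
Indeed, all four sides vanish at $n=0$. By \eqref{two}, \eqref{ibp} and
$\beta_{n+1}-\beta_n=\alpha_n-(b_n-b_{n+1})$, the increments of the left sides
from $n$ to $n+1$ are
\[
  (t-b_n-b_{n+1})(b_n-b_{n+1})\quad\text{and}\quad
  N_n(b_n-b_{n+1})+t-b_n-b_{n+1},
\]
and these are also the increments of the right sides.

Drop the index $n$. By \eqref{two} and \eqref{tele}, the system \eqref{toda}
becomes
\[
  \theta a=2b-t+(N+a)a,\qquad \theta b=\frac{2b(b-t)}{a}+Nb-nt.
\]
In terms of $z=t/a$ and $c=b/a$, this reads
\[
  \theta\ln a=2c+N+a-z,\qquad \theta c=-(a+z)c-nz.
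\]
Since $\theta(a-z)=(a+z)\,\theta\ln a-z$, we obtain
\[
  \theta^2\ln a=(a+z)(N+a-z)-(2n+1)z=a^2+Na-z(z-\alpha).
\]
As $\theta^2\ln z=-\theta^2\ln a$ and $a=s/(Nz)$ with $s=Nt$, this is the
equation in \eqref{un-eqn}.
\end{proof}

\section{Comparison analysis}\label{sec-comp}

\subsection{The comparison principle}

\begin{lem}\label{lem-comp}
Let $\varepsilon\ge0$, and let $f,g\in C^2(0,\infty)$ satisfy $f>0$, $g\ge\alpha$
and $L_\varepsilon[f]\ge0\ge L_\varepsilon[g]$. Then $f\le g$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Regard $\delta=\ln(f/g)$ as a function of $x=\ln s\in\mathbb R$. Wherever
$\delta>0$, we have $f-g\ge\alpha\delta$. The last two terms of \eqref{L} are
nonincreasing in $f$, so at such points
\[
  \delta''\ge f(f-\alpha)-g(g-\alpha)=(f-g)(f+g-\alpha)\ge(f-g)^2\ge\alpha^2\delta^2.
\]
Suppose that $\delta(x_0)>0$. This differential inequality is invariant under
$x\mapsto-x$, so we may assume $\delta'(x_0)\ge0$. On $[x_0,\infty)$, $\delta$ is
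then convex and increases to $+\infty$, and
${\delta'}^2-\frac23\alpha^2\delta^3$ is nondecreasing. Hence
$\delta'\ge\frac\alpha2\delta^{3/2}$ for large $x$, that is,
$(\delta^{-1/2})'\le-\alpha/4$. This contradicts $\delta^{-1/2}>0$.
\end{proof}

\subsection{The limit of large degree}

\begin{lem}\label{lem-limit}
Equation \eqref{u-eqn} has an analytic solution $u\ge\max(\alpha,s^{1/3})$ on
$(0,\infty)$ such that, for all $k\ge0$ and $s>0$,
\begin{equation}\label{sandwich}
  u\le u_k\le u\,e^{\eta_k},\qquad \eta_k(s):=\varepsilon_k\,(1+s^{2/3}).
\end{equation}
\end{lem}

\begin{proof}
Since $L_\varepsilon[s^{1/3}]=\alpha s^{1/3}+\varepsilon s^{4/3}>0$, Lemma
\ref{lem-comp} gives $u_m\ge s^{1/3}$ for every $m$. Now let $m\ge k$ and
$g=u_me^{\eta_k}$. Then
\[
  L_{\varepsilon_k}[u_m]=(\varepsilon_k-\varepsilon_m)\,s^2/u_m^2\ge0.
\]
On the other hand, subtracting $L_{\varepsilon_m}[u_m]=0$ and using
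$g-u_m\ge\eta_ku_m$,
\begin{align*}
  L_{\varepsilon_k}[g]
  &\le\theta^2\eta_k-(g-u_m)(g+u_m-\alpha)+\varepsilon_k\,s^2/u_m^2\\
  &\le\tfrac49\varepsilon_ks^{2/3}-\eta_ku_m^2+\varepsilon_ks^{4/3}\le0,
\end{align*}
because $\eta_ku_m^2\ge\varepsilon_k(s^{2/3}+s^{4/3})$. Two applications of Lemma
\ref{lem-comp} give
\[
  u_m\le u_k\le u_me^{\eta_k}\qquad(m\ge k).
\]
So $\ln u_m$ converges locally uniformly to a function $\ln u$, and
\eqref{sandwich} holds. By \eqref{un-eqn}, the second derivatives
$\theta^2\ln u_m$ converge locally uniformly as well. Thus $u$ is $C^2$ and
solves \eqref{u-eqn}. It is analytic because the equation is analytic for
$s,u>0$.
\end{proof}

\subsection{Bounds for the limit}

\begin{lem}\label{lem-bounds}
For all $s>0$, the function $u$ of Lemma \ref{lem-limit} satisfies
\begin{equation}\label{bounds}
  s^{1/3}\le u\le s^{1/3}+1+\alpha,\qquad 0\le\theta\ln u\le1.
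\end{equation}
\end{lem}

\begin{proof}
For $g=s^{1/3}+1+\alpha$ we have
\[
  \theta^2\ln g=\frac{(1+\alpha)s^{1/3}}{9g^2}<1\le(s^{1/3}+1)^2-s^{2/3}
  \le g(g-\alpha)-\frac sg.
\]
Thus $L_0[g]<0$, and $u\le g$ by Lemma \ref{lem-comp}. Next, for $\lambda>1$,
take $g(s)=u(\lambda s)$ and $f=g/\lambda$. Then
\[
  L_0[g]=(1-\lambda)\frac sg\le0,\qquad L_0[f]=(g-f)(g+f-\alpha)\ge0.
\]
Hence $f\le u\le g$, that is, $u(s)\le u(\lambda s)\le\lambda u(s)$. Letting
$\lambda\downarrow1$ gives the bounds on $\theta\ln u$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec-thm1}

\noindent\emph{Proof of} (i).
Existence and analyticity follow from Lemma \ref{lem-limit}, and uniqueness from
Lemma \ref{lem-comp}. Put $v=\theta\ln u$. We claim that
\begin{equation}\label{first-int}
  2r-\frac14=u^2-2\alpha u+\frac{2s}{u}-v^2.
\end{equation}
By \eqref{u-eqn} and \eqref{r-def}, $\theta$ applied to either side gives $2s/u$.
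So the two sides differ by a constant, which we evaluate at $s=0$. Since $u$ is
nondecreasing, it has a limit $\ell\ge\alpha$ there, and
$\theta v\to\ell(\ell-\alpha)$. As $v$ is bounded while $\ln s\to-\infty$, this
forces $\ell=\alpha$. Also $\int_0^1v\,ds/s=\ln(u(1)/\alpha)$ is finite and
$v\ge0$, so $v\to0$ along some sequence $s\to0$. Along it, both sides of
\eqref{first-int} tend to $-\alpha^2$. This proves the claim.

From $r'=1/u$ we have $sr''/r'=-v$ and $s^2r'''/r'=v+v^2-\theta v$. The left side
of \eqref{r-eqn}, divided by ${r'}^2$, is therefore
\[
  v^2-2\theta v-\frac{4s}{u}+\left(2r-\frac14\right)+u^2,
\]
which vanishes by \eqref{u-eqn} and \eqref{first-int}.

By \eqref{bounds}, $u=s^{1/3}+\kappa(s)$ with $\kappa$ bounded. As $s\to+\infty$,
\[
  u^2=s^{2/3}+2\kappa s^{1/3}+O(1),\qquad \frac su=s^{2/3}-\kappa s^{1/3}+O(1).
\]
The terms in $\kappa s^{1/3}$ cancel in \eqref{first-int}, and $v$ is bounded.
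Hence $2r=3s^{2/3}-2\alpha s^{1/3}+O(1)$, which completes \eqref{r-bc}.

\bigskip

\noindent\emph{Proof of} (ii).
Fix $t>0$ and put $\phi(x)=1/u(2xt)$. This function is positive and nonincreasing
on $[0,\infty)$, with $\phi(0)=1/\alpha$, and
\begin{equation}\label{phi-int}
  \int_0^n\phi(x)\,dx=\frac{r(2nt)-r(0)}{2t}.
\end{equation}
We compare the sum \eqref{H-sum} with this integral in two steps.

First we replace $u_k$ by $u$. By Lemma \ref{lem-limit}, at $s=N_kt$,
\[
  0\le\frac1u-\frac1{u_k}\le\frac{\min(1,\eta_k)}{u}
  \le\frac{\varepsilon_k}{\alpha}+\frac{\min(1,\varepsilon_ks^{2/3})}{s^{1/3}}
  =\frac{1}{\alpha N_k^2}+\frac1{\sqrt t}\,\psi\!\left(\frac{N_k}{\sqrt t}\right),
\]
where $\psi(x)=\min(x^{-1/3},x^{-5/3})$ is decreasing and $\int_0^\infty\psi=3$.
Since $N_k\ge2k+1$, these errors add up to at most $\pi^2/(8\alpha)+3$.

Next we replace the sum by the integral. Let $m=\lceil(1+\alpha)/2\rceil$. Both
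$1/u(N_kt)=\phi(k+\frac{1+\alpha}2)$ and $\int_k^{k+1}\phi$ lie between
$\phi(k+m)$ and $\phi(k)$. These errors add up to at most
\[
  \sum_{k=0}^{n-1}\bigl[\phi(k)-\phi(k+m)\bigr]\le m\,\phi(0)\le\frac{3+\alpha}{2\alpha}.
\]
Combining the two steps with \eqref{H-sum} and \eqref{phi-int}, we obtain
\begin{equation}\label{H-bound}
  \left|\frac{H_n(t)}{t}+\frac{r(2nt)-r(0)}{2t}\right|\le4+\frac3\alpha
  \qquad(n\ge1,\ t>0).
\end{equation}

Let $I_n(t)$ denote the integral in \eqref{main}. Its integrand equals
$-[r(2n\xi)-r(0)]/(2\xi)$. Since $D_n[w;t]$ is positive and continuous for
$t\ge0$, integration of \eqref{H-bound} gives
\begin{equation}\label{abs}
  \left|\ln\frac{D_n[w;t]}{D_n[w;0]}-I_n(t)\right|\le\left(4+\frac3\alpha\right)t.
\end{equation}
Finally, for $0<\xi\le t$, \eqref{r-def} and \eqref{bounds} give
\begin{equation}\label{lower}
  \frac{r(2n\xi)-r(0)}{2\xi}\ge\frac{n}{u(2nt)}\ge\frac{n}{1+\alpha+(2nt)^{1/3}}.
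\end{equation}
So $|I_n(t)|\ge nt/[1+\alpha+(2nt)^{1/3}]$, and dividing \eqref{abs} by
$|I_n(t)|$ yields \eqref{main} and \eqref{rho}. \hfill\qed

\section{Proof of Theorem \ref{thm2}}\label{sec-thm2}

Formula \eqref{H-asy} follows from \eqref{H-bound} and \eqref{lower}. By
\eqref{sandwich} and \eqref{bounds},
\[
  1\le\frac{u_n(N_nt)}{u(2nt)}\le\frac{N_n}{2n}\,e^{\eta_n(N_nt)}=1+O(1/n)
\]
uniformly for $t\in(0,d]$. Hence $a_n(t)=t\,r'(2nt)(1+O(1/n))$, and
\eqref{alpha-asy} follows from \eqref{ibp}. By \eqref{dt},
$\frac{d}{dt}\ln\gamma_n=a_n/(2t)$. Integrating from $0$, where
$h_n=n!\,\Gamma(n+1+\alpha)$, and using $r'>0$, we obtain \eqref{gamma-asy}.
\hfill\qed

\end{document}
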